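\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\gs}{\mathfrak S}
\newcommand{\M}{\mathfrak M}
\newcommand{\hM}{\hat{\mathfrak M}}
\newcommand{\RK}{\mathcal R_{K_0}}
\newcommand{\hR}{\widehat{\mathcal R}}
\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\gu}{\mathfrak u}
\newcommand{\Fr}{\mathrm{Fr}\,}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Bd}{B^+_{\mathrm{dR}}}
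\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\bs}{\mathbf s}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Lattices in semi-stable representations]{A direct proof of the classification of lattices in semi-stable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq 3$ and let $G$ be the absolute Galois group of a $p$-adic field. We give a short proof of Liu's theorem that $(\varphi,\hat G)$-modules classify the $G$-stable $\Z_p$-lattices in semi-stable representations. It does not use Kisin's theorems on modules of finite height, slope filtrations, Breuil modules or prisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to deduce Liu's classification of lattices in semi-stable representations \cite{Liu10} from the basic properties of Fontaine's period rings. Fix a perfect field $k$ of characteristic $p>2$ and a finite totally ramified extension $K$ of $K_0=W(k)[1/p]$, and put $G=\gal(\bar K/K)$. The theorem says that lattices with Hodge--Tate weights in $\{0,\dots,r\}$ correspond to Kisin modules of height $r$ over $\gs=W(k)[\![u]\!]$ which carry a suitable Galois action after extension of scalars.

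Liu's proof has several substantial inputs. These are Kisin's existence and full faithfulness theorems \cite{Kis06}, the first of which rests on Kedlaya's slope filtration theorem; the compatibility of Kisin's construction with Breuil modules and with the action of $G$ \cite[Theorem 5.4.2]{Liu07}; and the semi-stability criterion of \cite[\S7]{Liu07}. The later approaches of Gao \cite{Gao} and Du--Liu \cite{DL} also build on Kisin's results, and add overconvergent $(\varphi,\tau)$-modules and prismatic envelopes respectively. In the crystalline case, Bhatt and Scholze \cite{BS} construct a module over $W(R)$ by slope theory and then prove that a descent datum is bounded (see also \cite{Pham}).

We use none of these results. More precisely, let $L$ be the dual of a semi-stable lattice, and let $D$ be obtained from $D_\st(L[1/p])$ by setting $\log u=0$. We define the Kisin module by the formula
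\[
\M=(W(R)\otimes L)\cap\Sigma[1/E]\,D,
\]
where $E$ is the Eisenstein polynomial of a uniformizer $\pi$ and $\Sigma$ is the ring of functions on the disc $|u|\le|\pi|$. This formula makes full faithfulness immediate. The real task is to show that the intersection is large. For this we apply $\gs$-linear functionals $W(R)\to\gs$ to the $D$-coordinates of suitable vectors of $W(R)\otimes L$. Conjugating a functional by a power of Frobenius keeps its norm at most $p$. So the resulting vector has a bounded sequence of Frobenius preimages, and this forces it into $W(R)[1/p]\otimes L$. That estimate, Lemma \ref{key}, is the new point. It replaces both Kisin's existence theorem and the comparison with Breuil modules.

Several other ideas are borrowed. The proof of semi-stability follows the outline of \cite[\S7]{Liu07} and uses Dwork's trick as in \cite{Bre97,Kis06}, but it needs no embedding of Liu's ring in a power series ring. Lemma \ref{rings} collects known facts, going back to Fontaine and Colmez, which we prove for completeness; its second part contains the key lemma of \cite[\S3.2]{Liu10}. The module $M$ of \S\ref{surj} is, up to a Frobenius twist, a Breuil--Kisin--Fargues module \cite[\S4.3]{BMS}, although we use no theorem about these. Linear projections serve for descent in \cite[\S3]{Ked08}, and Lemma \ref{key} is an analogue of the boundedness statement in \cite{BS}. The matrix $H$ in its proof is the Hodge--Pink structure of Genestier and Lafforgue \cite{GL}, who also avoid slope filtrations, by a different argument. Like Kisin, they start from a weakly admissible module and so reprove the Colmez--Fontaine theorem. We start from a representation, and do not.

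One point about the statement needs care. The 2007 preprint of \cite{Liu10} omits condition (5) of Definition \ref{def}, which was added in the published version. If $\zeta_p\notin K$, the condition is automatic (Remark \ref{auto}), and we obtain the statement of the preprint as it stands. If $\zeta_p\in K$, that statement is false without (5) (Example \ref{ex}). We prove the corrected theorem for every $K$.

\section{Preliminaries and the Main Result}

\subsection{Kisin modules}
Fix a uniformizer $\pi$ of $K$, with Eisenstein polynomial $E=E(u)$ of degree $e$, and a compatible system $\underline\pi=(\pi_n)$ of $p^n$-th roots of $\pi$. Put $K_\infty=\bigcup K(\pi_n)$ and $G_\infty=\gal(\bar K/K_\infty)$. Let $R=\varprojlim\cO_{\bar K}/p$, with fraction field $\Fr R$, and write $A=W(R)$. We view $\gs$ as a $\varphi$-stable subring of $A$ through $u=[\underline\pi]$. Then $E$ generates the kernel of Fontaine's map $\theta:A\to\widehat\cO_{\bar K}$.

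Let $\cO_{\mathcal E}$ be the $p$-adic completion of $\gs[1/u]$, let $\widehat{\cO^\ur}\subset W(\Fr R)$ be the completion of its maximal unramified extension, and put $\gs^\ur=\widehat{\cO^\ur}\cap A$. We use two classical facts.
\begin{enumerate}
\item[(F1)] The action of $G_\infty$ on the separable closure $k(\!(u)\!)^\sep\subset\Fr R$ identifies $G_\infty$ with the absolute Galois group of $k(\!(u)\!)$ \cite{Win}.
\item[(F2)] For each $P\in\GL_d(\cO_{\mathcal E})$ there is $X\in\GL_d(\widehat{\cO^\ur})$ with $\varphi(X)=XP$ \cite[A.1.2]{Fon90}.
\end{enumerate}

Bases are written as row vectors. A \emph{Kisin module of height $r$} is a finite free $\gs$-module $\M$ with a $\varphi$-semi-linear endomorphism $\varphi$ whose matrix $P$, defined by $\varphi(\bm)=\bm P$ for a basis $\bm$, satisfies $E^rP^{-1}\in\Mat_d(\gs)$. Its associated $G_\infty$-module is $T_\gs(\M)=\Hom_{\gs,\varphi}(\M,\gs^\ur)$.

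\subsection{$(\varphi,\hat G)$-modules}
Let $\underline\epsilon=(\zeta_{p^n})\in R$ be a compatible system of primitive roots of unity. Put
\[
\mu=[\underline\epsilon]-1,\qquad \xi=\mu/\varphi^{-1}(\mu),\qquad t=\log[\underline\epsilon].
\]
Then $\xi A=EA$, and $E,\mu,t$ are all uniformizers of $\Bd$. We also need the following.
\begin{enumerate}
\item[(F3)] If $a\in A$ and $\theta(\varphi^m(a))=0$ for all $m\geq0$, then $a\in\mu A$ \cite[Proposition 5.1.3]{Fon94a}.
\end{enumerate}
Let $\chi$ be the cyclotomic character, and define $\kappa:G\to\Z_p$ by $g(u)=[\underline\epsilon]^{\kappa(g)}u$. Let $\hat G$ be the Galois group of $K_\infty(\zeta_{p^\infty})/K$, and let $G_0$ and $H_K$ be the subgroups fixing $K(\zeta_{p^\infty})$ and $K_\infty$. As $p>2$, one has $\hat G=G_0\rtimes H_K$, and $\kappa$ identifies $G_0$ with $\Z_p(1)$ \cite[Lemma 5.1.2]{Liu08}. Let $\tau\in G_0$ satisfy $\kappa(\tau)=1$. Thus $h\tau h^{-1}=\tau^{\chi(h)}$ for $h\in H_K$, and $\chi(H_K)=\chi(G)$ is open in $\Z_p^\times$.

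Let $S\subset A_\cris$ be the $p$-adic completion of $W(k)[u][E^i/i!:i\geq1]$, and $S_{K_0}=S[1/p]$. Recall that $\varphi(E)/p\in S^\times$. Put $t^{\{i\}}=t^i/(p^qq!)\in A_\cris$, where $q=\lfloor i/(p-1)\rfloor$. Liu's rings are
\[
\RK=\Bigl\{\sum_{i\geq0}f_it^{\{i\}}: f_i\in S_{K_0},\ f_i\to0\Bigr\}\subset B^+_\cris,\qquad \hR=\RK\cap A .
\]
They are stable under $\varphi$. Taylor's formula $g(f)=\sum_i\frac{(\kappa(g)t)^i}{i!}(u\frac{d}{du})^if$, for $f\in S$, shows that $G$ preserves them and acts through $\hat G$.

The projection $A\to W(\bar k)$ extends to a $G$-equivariant map $\nu:B^+_\cris\to W(\bar k)[1/p]$ which kills $u$ and $t$. So $\nu(\RK)=K_0$. Put $I_+=\hR\cap\ker\nu$.

\begin{definition}[Liu]\label{def}
A \emph{$(\varphi,\hat G)$-module of height $r$} consists of
\begin{enumerate}
\item a Kisin module $\M$ of height $r$, and
\item an $\hR$-semi-linear action of $\hat G$ on $\hM=\hR\otimes_{\varphi,\gs}\M$,
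\end{enumerate}
such that
\begin{enumerate}\setcounter{enumi}{2}
\item the action commutes with $\varphi\otimes\varphi$;
\item $H_K$ fixes $1\otimes\M$ pointwise;
\item $\hat G$ acts trivially on $\hM/I_+\hM$.
\end{enumerate}
Morphisms are the maps of Kisin modules whose extension to $\hM$ is $\hat G$-equivariant.
\end{definition}

We do not assume that the action is continuous. This will come out of the proof.

\begin{remark}\label{auto}
If $\zeta_p\notin K$, then (5) follows from (4). Indeed, the kernel of the action on $\hM/I_+\hM$ is a normal subgroup containing $H_K$. So it contains $hgh^{-1}g^{-1}=g^{\chi(h)-1}$ for all $g\in G_0$ and $h\in H_K$, and $\chi(h)-1$ is a unit for some $h$.
\end{remark}

\subsection{The main theorem}
For a $(\varphi,\hat G)$-module, put $\hat T(\hM)=\Hom_{\hR,\varphi}(\hM,A)$, and let $G$ act by $(gf)(x)=g(f(g^{-1}x))$. Our convention is that $\chi$ has Hodge--Tate weight $1$.

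\begin{theorem}[Liu]\label{main}
\begin{enumerate}
\item The formula $\Theta(f)(a\otimes x)=a\varphi(f(x))$ defines a natural isomorphism $\Theta:T_\gs(\M)\to\hat T(\hM)$ of $\Z_p[G_\infty]$-modules. This does not require condition \textup{(5)}.
\item The functor $\hat T$ is an anti-equivalence from $(\varphi,\hat G)$-modules of height $r$ to $G$-stable $\Z_p$-lattices in semi-stable representations with Hodge--Tate weights in $\{0,\dots,r\}$.
\end{enumerate}
\end{theorem}

\section{The Proof of the Main Theorem}

\subsection{Period rings}
Normalize the absolute value of $\Fr R$ by $|\underline\pi|^e=1/p$. The Gauss norm
\[
\Bigl|\sum p^i[x_i]\Bigr|=\sup_i p^{-i}|x_i|
\]
on $A[1/p]$ is multiplicative \cite[\S1.4]{FF}. It induces the $(p,u)$-adic topology on $A$, its unit ball is $A[u^e/p]=A[E/p]$, and $|\varphi(x)|\le|x|$. The completion $B$ is the ring $B^+_{\max}$ of \cite[\S III.2]{Col}. It carries a continuous action of $G$, and $B^+_\cris\subset B\subset\Bd$. Its unit ball $B^\circ$ contains $A_\cris$, and $A$ is closed in it. Since $|\mu|\le1/p$, the series for $t/\mu$ is a unit of $B$. Hence $\varphi$ acts on $B[1/\mu]=B[1/t]$. We extend the norm to the fraction field of $B$, and to matrices by taking the maximum over the entries.

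Whenever $A[\eta]=A[E/p]$, each element of $B$ (resp.\ $B^\circ$) is a series $\sum b_j\eta^j$ with $b_j\in A[1/p]$ (resp.\ $A$) tending $p$-adically to $0$. Let $\Sigma\subset B$ be the ring of such series with $\eta=u^e/p$ and $b_j\in\gs[1/p]$, and let $\F$ be its fraction field. From $\gs[u^e/p]=\gs[E/p]$ and $\varphi(E)/p\in S^\times$ we get
\begin{equation}\label{sigma}
\varphi(\Sigma[1/E])\subset S_{K_0}\subset\Sigma=K_0+u\Sigma .
\end{equation}

\begin{lemma}\label{rings}
\begin{enumerate}
\item For $n\geq0$, we have $B=A[1/p]+\mu^nB$ and $B\cap E^n\Bd=E^nB$.
\item Let $\Lambda$ be $A$ or $B$. If $x\in\Lambda[1/\mu]$ and $\varphi^m(x)\in\Bd$ for all $m\geq0$, then $x\in\Lambda$.
\item If $x_0,x_1,\ldots\in B^\circ$ and $\varphi(x_{n+1})=x_n$ for all $n$, then $x_0\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It is enough to treat $n=1$. Taking $\eta=\xi/p$ gives $B=A[1/p]+\xi B$, whence the second equality. Since $\xi\equiv p$ modulo $\varphi^{-1}(\mu)$, taking $\eta=\xi/p-1$ gives $B=A[1/p]+\varphi^{-1}(\mu)B$. Substituting one decomposition into the other gives the first equality.

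(2) Write $x=b/\mu^n$ with $b\in\Lambda$. If $n\geq1$, then $\theta(\varphi^m(b))=0$ for all $m$. So $b\in\mu\Lambda$ by (F3), together with (1) if $\Lambda=B$. Now use induction on $n$.

(3) As $\varphi(u^e/p)\in pB^\circ$, we have $\varphi(B^\circ)\subset A+pB^\circ$. So there are $b_n\in A$ with $x_n\equiv b_n$, and then $b_{n+1}^p\equiv b_n$, modulo $pB^\circ$. The classes of the $\theta(b_n)$ modulo $p$ define $\alpha\in R$, and $b_n-[\alpha^{1/p^n}]\in(p,E)A\subset pB^\circ$. Thus the sequence $(x_n-[\alpha^{1/p^n}])/p$ again satisfies the hypothesis. By iteration, $x_0\in A+p^jB^\circ$ for all $j$, so $x_0\in A$.
\end{proof}

Next we choose coordinates on $A$ over $\gs$. Write $B_\F$ for the localization $B\otimes_\Sigma\F$.

\begin{lemma}\label{coord}
\begin{enumerate}
\item Each $\gs$-linear map $\lambda:A\to A$ extends to a $\Sigma$-linear map $B\to B$ with $|\lambda(b)|\le p|b|$.
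\item There are elements $a_i\in A$ and continuous $\F$-linear maps $\ell_i:B_\F\to\F$ such that $\ell_i(A)\subset\gs$, $\ell_i(B)\subset\Sigma$, and $b=\sum_ia_i\ell_i(b)$ for all $b\in B_\F$.
\item $A\cap\F=\gs$ and $B\cap\F=\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\lambda[1/p]$ preserves the unit ball $A[u^e/p]$. For (2), let $(a_i)$ lift a $k$-basis of $A/(p,u)$, with $a_0=1$. Both $A$ and $\gs$ are $(p,u)$-adically complete, and $p,u$ is a regular sequence in both. So each $b\in A$ is uniquely a sum $\sum a_i\ell_i(b)$ with $\ell_i(b)\in\gs$ tending to $0$. Extend the $\ell_i$ to $B$ by (1); they take values in $\Sigma$. As the bound in (1) is uniform, the expansion persists on $B$, and we extend it to $B_\F$ by localization. Part (3) follows because $\ell_0$ is the identity on $\F$.
\end{proof}

We now record what semi-stability provides; see \cite{Fon94a,Fon94b}. The ring $B_\st\subset B_\dR$ is the polynomial ring over $B_\cris$ in $\gu=\log(u/\pi)$, with $\varphi(\gu)=p\gu$ and $g(\gu)=\gu+\kappa(g)t$. For a $\Z_p$-module $L$, write $L_\Lambda=\Lambda\otimes_{\Z_p}L$.

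Let $T$ be a lattice in a semi-stable representation, $L$ its $\Z_p$-dual, and $\bs$ a $K_0$-basis of $D_\st=(L_{B_\st})^G$. Setting $\gu=0$ in $\bs$ gives a basis $\be$ of $L_{B_\cris}$. Its $K_0$-span $D=D(L)$ is functorial in $L$ and satisfies $\varphi(D)=D$. The derivation $-d/d\gu$ commutes with $G$, so it acts on $\bs$ by a nilpotent matrix $N\in\Mat_d(K_0)$. Therefore
\begin{equation}\label{action}
\be=\bs\exp(\gu N),\qquad g(\be)=\be\exp(\kappa(g)tN)\quad(g\in G).
\end{equation}
Let $(w_j)$ be a basis of $D_\dR=K\otimes_{K_0}D_\st$ adapted to the filtration, with jumps $h_j$. The $h_j$ are the Hodge--Tate weights of $T$, and $(E^{-h_j}w_j)$ is a basis of $L_{\Bd}$. The $w_j$ themselves form a basis of the $G$-stable lattice $\Xi=\Bd D$. So the weights lie in $\{0,\dots,r\}$ if and only if
\begin{equation}\label{weights}
E^rL_{\Bd}\subset\Xi\subset L_{\Bd}.
\end{equation}

\subsection{Semi-stability and the full faithfulness of $\hat T$}
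Fix a $(\varphi,\hat G)$-module of height $r$, with basis $\bm$ and Frobenius matrix $P$. Choose $X$ as in (F2).

\begin{lemma}\label{period}
The matrices $X$ and $X'=\varphi^{-1}(\mu)^rX^{-1}$ have entries in $A$.
\end{lemma}

\begin{proof}
We have $\varphi(X)=XP$ and $\varphi(X')=(\xi^rP^{-1})X'$. So for either matrix, applying $\varphi$ to an entry gives an $A$-linear combination of the entries. Fix $n$, and among the first $n$ Teichm\"uller digits of all the entries let $\alpha\in\Fr R$ have the largest absolute value. The entries lie in the $A$-module $[\alpha]A+p^nW(\Fr R)$, hence so do their images under $\varphi$. Thus $|\alpha|^p\le|\alpha|$, that is, $\alpha\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Evaluation on $\bm$ identifies $T_\gs(\M)$ with the rows $x$ over $\gs^\ur$ such that $\varphi(x)=xP$. Likewise $\hat T(\hM)$ consists of the rows $y$ over $A$ such that $\varphi(y)=y\varphi(P)$. For such rows, $xX^{-1}$ and $y\varphi(X)^{-1}$ are fixed by $\varphi$, so they have entries in $\Z_p$. By Lemma \ref{period}, the rows of $X$ and of $\varphi(X)$ are therefore $\Z_p$-bases of the two modules. The map $\Theta$ is $x\mapsto\varphi(x)$, and by (4) the group $G_\infty$ acts entrywise on both sides.
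\end{proof}

Let $L$ be the dual of $T=\hat T(\hM)$, and let $\bv$ be the basis dual to the rows of $\varphi(X)$. Evaluation gives natural $\varphi$-equivariant embeddings of $\M$ and $\hM$ in $L_A=\Hom_{\Z_p}(T,A)$, and the second is $G$-equivariant. We treat them as inclusions, so that
\[
\bm=\bv X,\qquad 1\otimes\bm=\varphi(\bm),\qquad \hM=\hR\,\varphi(\M).
\]
To prove semi-stability we need just one property of $\RK$. For $Q\in\GL_d(K_0)$, write $Q_n=Q\varphi(Q)\cdots\varphi^{n-1}(Q)$.

\begin{lemma}\label{poly}
If $C\in\Mat_d(\RK)$ and $C=Q\varphi(C)Q^{-1}$, then $C\in\Mat_d(K_0[t])$.
\end{lemma}

\begin{proof}
Choose $s$ with $p^s>|Q||Q^{-1}|$. By \eqref{sigma} we can write
\[
C=C'+uC''+\sum_{i\geq s}F_it^{\{i\}},
\]
where $C'\in\Mat_d(K_0[t])$ has degree $<s$, $C''\in\Mat_d(B)$, and the $F_i$ are bounded. Since $\varphi^n(u)=u^{p^n}$ and $\varphi^n(t^{\{i\}})=p^{ni}t^{\{i\}}$, we have $|\varphi^n(C-C')|=O(p^{-ns})$. But $C=Q_n\varphi^n(C)Q_n^{-1}$, so $C=\lim Q_n\varphi^n(C')Q_n^{-1}$. The matrices of degree $<s$ form a finite-dimensional $K_0$-subspace, which is closed.
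\end{proof}

\begin{prop}\label{sst}
The representation $T[1/p]$ is semi-stable with Hodge--Tate weights in $\{0,\dots,r\}$, and
\begin{equation}\label{formula}
\M=L_A\cap\Sigma[1/E]\,D(L).
\end{equation}
\end{prop}

\begin{proof}
Let $Q$ be the value of $\varphi(P)$ at $u=0$, and put $Y_n=\varphi(P)\cdots\varphi^n(P)Q_n^{-1}$. Both $\varphi(P)^{-1}$ and $Q^{-1}$ lie in $p^{-r}\Mat_d(S)$. Hence $Y_{n+1}-Y_n$ and $Y_{n+1}^{-1}-Y_n^{-1}$ lie in $p^{-r(n+1)}u^{p^n}\Mat_d(S)$. Since $u^{p^n}\in\lfloor p^n/e\rfloor!\,S$, the $Y_n$ converge to some $Y\in\GL_d(S_{K_0})$, and $\varphi(P)\varphi(Y)=YQ$. Thus $\be=\varphi(\bm)Y$ is a basis of $\RK\hM$, is fixed by $H_K$, and satisfies $\varphi(\be)=\be Q$.

Write $\tau(\be)=\be C$. As $\tau$ commutes with $\varphi$, Lemma \ref{poly} shows that $C=C(t)$ is a polynomial in $t$. By (5), $C(0)=\nu(C)=1$. Choose $h\in H_K$ such that $\chi(h)$ is an integer $n>1$. The relation $h\tau h^{-1}=\tau^n$ gives
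\[
C(nt)=C(t)^n .
\]
So the formal series $\log C(t)=\sum_{i\geq1}N_it^i$ satisfies $n^iN_i=nN_i$, and $C(t)=\exp(tN)$ with $N=N_1$. As $C$ is a polynomial, $N$ is nilpotent.

It follows that $\bs=\be\exp(-\gu N)$ is fixed by $\tau$ and by $H_K$. These generate $\hat G$ as an abstract group, because $\Z+\chi(H_K)=\Z_p$. Hence $\bs$ consists of $d$ independent elements of $(L_{B_\st})^G$, and \eqref{action} holds. Write $\be=\bv Z$, so that $Z=\varphi(X)Y$. The matrix of $g$ on $\bv$ is $Z\exp(\kappa(g)tN)g(Z)^{-1}$, which is continuous in $g$. So $T[1/p]$ is a semi-stable representation, and $\be$ is a basis of $D(L)$. By Lemma \ref{period}, $Z$ and $\mu^rZ^{-1}$ have entries in $B$, which gives \eqref{weights}.

Finally, $\be=\bm PY$ with $PY\in\GL_d(\Sigma[1/E])$. So the right side of \eqref{formula} consists of the vectors $\bm f$ with $f\in\Sigma[1/E]^d$ and $Xf\in A^d$. It contains $\M$. Conversely, such an $f$ has entries in $\varphi^{-1}(\mu)^{-r}A\subset A[1/\mu]\cap\Bd$, and $\varphi^m(f)\in\Sigma^d$ for $m\geq1$. By Lemma \ref{rings} (2), its entries lie in $A\cap\F=\gs$.
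\end{proof}

Full faithfulness follows. A $G$-map $\hat T(\hM')\to\hat T(\hM)$ induces a map $L_A\to L'_A$ commuting with $\varphi$ and $G$. By \eqref{formula} and the functoriality of $D$, it sends $\M$ into $\M'$. The restriction is a morphism of $(\varphi,\hat G)$-modules. Since the inclusions in $L_A$ and $L'_A$ are given by evaluation, it is the unique morphism inducing the given map.

\subsection{The essential surjectivity of $\hat T$}\label{surj}
Let $T$ be a lattice of rank $d$ in a semi-stable representation with weights in $\{0,\dots,r\}$. Let $L$ be its dual, with basis $\bv$, and keep the notation $D$, $\be$, $N$, $\Xi$ of \eqref{action} and \eqref{weights}. Define
\[
\M=L_A\cap\Sigma[1/E]\,D,\qquad
M=\{x\in L_A:\varphi^m(x)\in\Xi\text{ for all }m\geq1\}.
\]
The $\gs$-module $\M$ is fixed pointwise by $G_\infty$. By \eqref{sigma}, it is $\varphi$-stable and contained in $M$. The $A$-module $M$ is $G$-stable, and \eqref{weights} gives
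\begin{equation}\label{height}
\mu^rL\subset M,\qquad E^rM\subset M\cap\Xi=\varphi(M).
\end{equation}
Our aim is to show that $M$ descends to $\M$.

Apply Lemma \ref{rings} (2) to coordinates in the bases $\bv$ and $\be$, recalling that $\varphi(D)=D$. We find that a vector $x\in L_{B[1/t]}$ lies in $L_B$ (resp.\ in $BD$) as soon as $\varphi^m(x)$ lies in $L_{\Bd}$ (resp.\ in $\Xi$) for all $m\geq0$. Put $E_n=E\varphi^{-1}(E)\cdots\varphi^{-n}(E)$. This criterion and \eqref{weights} give
\begin{equation}\label{incl}
\mu^rL_B\subset BD\subset L_B,\qquad E_n^r\,\varphi^{-n}(M)\subset BD\quad(n\geq0).
\end{equation}
For the last inclusion, use that $E$ divides $\varphi^m(E_n)$ when $m\le n$, and the definition of $M$ when $m>n$. In particular each $x\in M$ is $\be y$ with $y\in B[1/E]^d$, and we may set
\[
x^{(i)}=\be\,\ell_i(y)\in\Sigma[1/E]\,D .
\]

\begin{lemma}\label{key}
There is an integer $c\geq0$ such that $p^cx^{(i)}\in\M$ for all $x\in M$ and all $i$.
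\end{lemma}

\begin{proof}
Fix $x$ and $i$. In $A$ we have $E\mid E_n\mid\mu$, so $E_n$ is a uniformizer of $\Bd$ and $B[1/E_n]\subset B[1/t]$. The map $\lambda_n=\varphi^{-n}\ell_i\varphi^n:A\to A$ is linear over $\varphi^{-n}(\gs)$, a ring containing $\gs$ and $E_n$. By Lemma \ref{coord} (1) it extends to $B$, and then by localization to $B[1/E_n]$. There it has three properties.
\begin{enumerate}
\item[(a)] $|\lambda_n(b)|\le p|b|$, because the norm is multiplicative.
\item[(b)] $\varphi\lambda_{n+1}=\lambda_n\varphi$. This holds on $B$ by continuity, and $\varphi(E_{n+1})=\varphi(E)E_n$ with $\varphi(E)\in\Sigma^\times$.
\item[(c)] $\lambda_n$ preserves $B[1/E_n]\cap\Bd$. Indeed, if $b\in B$ and $b/E_n^j\in\Bd$, then $b\in E^jB$ by Lemma \ref{rings} (1), so $\lambda_n(b)\in E^jB$.
\end{enumerate}
By \eqref{incl} we can write $\varphi^{-n}(x)=\be y_n$ with $y_n\in B[1/E_n]^d$. Put
\[
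z_n=\be\,\lambda_n(y_n)\in L_{B[1/t]}.
\]
Then $z_0=x^{(i)}$. The matrix of $\varphi$ on $\be$ has entries in $K_0$, so (b) gives $\varphi(z_{n+1})=z_n$.

We claim that $z_n\in L_B$. By \eqref{action}, the matrix of $\be$ in the basis $(E^{-h_j}w_j)$ of $L_{\Bd}$ has the form
\[
H_0=\operatorname{diag}(E^{h_j})\,U\exp(\gu N),\qquad U\in\GL_d(K).
\]
The $E$-adic closure of $K_0[u]$ in $\Bd$ contains $K$, by Hensel's lemma, and hence contains $\gu=\log(u/\pi)$. So there is $H\in\Mat_d(K_0[u])$ congruent to $H_0$ modulo $E^{r+1}$. Then $HH_0^{-1}\equiv1$ modulo $E$, and therefore
\[
\be y\in L_{\Bd}\iff Hy\in(\Bd)^d\qquad(y\in B_\dR^d).
\]
These conditions hold for $y_n$. Since $H\lambda_n(y_n)=\lambda_n(Hy_n)$, property (c) shows that $z_n\in L_{\Bd}$ for all $n$. Now $\varphi^m(z_n)$ equals $z_{n-m}$ if $m\le n$, and lies in $\Sigma D\subset L_B$ if $m>n$. The claim follows from Lemma \ref{rings} (2).

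Write $\be=\bv Z$ and choose $c$ with $p|Z||Z^{-1}|\le p^c$. As $\varphi^{-n}(x)\in L_A$, we have $|Zy_n|\le1$. By (a), the coordinates of $z_n$ in the basis $\bv$ satisfy
\[
|Z\lambda_n(y_n)|\le p\,|Z|\,|y_n|\le p\,|Z|\,|Z^{-1}|\le p^c .
\]
So Lemma \ref{rings} (3) applies to the coordinates of the $p^cz_n$, and gives $p^cz_0\in L_A$.
\end{proof}

\begin{prop}\label{descent}
$\M$ is a Kisin module of rank $d$ and height $r$. Any $\gs$-basis of $\M$ is also a basis of $L_{W(\Fr R)}$ over $W(\Fr R)$, of $M$ over $A$, and of $\Sigma[1/E]D$ over $\Sigma[1/E]$.
\end{prop}

\begin{proof}
\emph{Freeness.} First, $\M$ spans $\F D$. For suppose that a row $w$ over $\F$ kills the $\be$-coordinates of every element of $\M$. If $\be y\in M$, then Lemma \ref{key} gives $\ell_i(wy)=w\ell_i(y)=0$ for all $i$, so $wy=0$. As $\mu^rL\subset M$, this forces $w=0$.

Choose an $\F$-basis $\bm=\bv X$ of $\F D$ inside $\M$. Then $\delta=\det X\in A$ is nonzero, so $\ell_i(\delta)\ne0$ for some $i$. If $\bm f\in\M$ with $f\in\F^d$, then $\delta f\in A^d$ by Cramer's rule, and so $\ell_i(\delta)f\in\gs^d$. Hence $\M$ is finitely generated of rank $d$. By the definition of $\M$, the quotient $\M/p\M$ embeds in $L_R$, so it is free over $k[\![u]\!]$. Since $\M$ has no $p$-torsion, it is free. From now on let $\bm=\bv X$ be an $\gs$-basis, with Frobenius matrix $P\in\Mat_d(\gs)$.

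\emph{The basis over $W(\Fr R)$.} We have $\varphi(X)=XP$, so $\det P=\varphi(\det X)/\det X$ is a unit of the discrete valuation ring $W(\Fr R)$. Modulo $p$, the rows of $X$ thus solve the system $(x_j^p)_j=x\bar P$, which is finite \'etale over $k(\!(u)\!)$. So the reduction of $\bm$ consists of $G_\infty$-fixed vectors of $L_{k(\!(u)\!)^\sep}$, independent over $k(\!(u)\!)$. By (F1) and Galois descent, they remain independent over $k(\!(u)\!)^\sep$. Therefore $X\in\GL_d(W(\Fr R))$.

\emph{The basis over $A$, and the height.} Write $x\in M$ as $\bm b$ with $b\in B_\F^d$. By $\F$-linearity, $x^{(i)}=\bm\,\ell_i(b)$. So Lemma \ref{key} says that $\ell_i(p^cb)\in\gs^d$ for all $i$, and then $p^cb=\sum a_i\ell_i(p^cb)\in A^d$. As $Xb\in A^d$, the entries of $b$ lie in $A[1/p]\cap W(\Fr R)=A$. Thus $\bm$ is an $A$-basis of $M$. Now \eqref{height} shows that $E^rP^{-1}$ has entries in $A\cap\F=\gs$.

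\emph{The basis over $\Sigma[1/E]$.} By \eqref{incl} and Lemma \ref{rings} (1), any element of $D$ is $x+x'$ with $x\in L_{A[1/p]}$ and $x'\in\mu^rL_B\subset BD\cap BM$. Then $x\in BD$, so $x\in M[1/p]$. Hence $D\subset BM$, and the matrix of $\be$ in the basis $\bm$ has entries in $B\cap\F=\Sigma$. Its inverse has entries in $\Sigma[1/E]$ by the definition of $\M$.
\end{proof}

It remains to put the Galois action on $\hM$, which we identify with $\hR\,\varphi(\M)\subset L_A$. By Proposition \ref{descent} and \eqref{sigma}, we have $\varphi(\bm)=\be Y$ with $Y\in\GL_d(S_{K_0})$. By \eqref{action}, the matrix of $g\in G$ on $\varphi(\bm)$ is
\[
C_g=Y^{-1}\exp(\kappa(g)tN)\,g(Y)\in\Mat_d(\RK).
\]
It also has entries in $A$, because $\varphi(\bm)$ is an $A$-basis of the $G$-stable module $\varphi(M)$. So $G$ preserves $\hM$, and its action commutes with $\varphi$. The formula shows that $C_g=1$ for $g\in G_\infty$, and that $\nu(C_g)=1$ for all $g$. Hence the action factors through $\hat G$ and satisfies (4) and (5).

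Restriction of linear forms gives a $G$-map $T=\Hom(L,\Z_p)\to\hat T(\hM)$. It sends the basis dual to $\bv$ to the rows of $\varphi(X)$. Since $X\in\GL_d(W(\Fr R))$, these rows form a basis of $\hat T(\hM)$, as in the proof of part (1). So $T\simeq\hat T(\hM)$, and Theorem \ref{main} is proved. \qed

\medskip
We end by showing that condition (5) cannot be dropped.

\begin{example}\label{ex}
Suppose that $\zeta_p\in K$. Then $K(\pi_1)/K$ is Galois and totally ramified of degree $p$. Let $L=\Z_p[\gal(K(\pi_1)/K)]$ and $\M=L_\gs$, and let $\hat G$ act diagonally on $\hM=L_{\hR}$. Conditions (1)--(4) hold for every $r\geq0$, and $\hat T(\hM)$ is the dual of $L$. Inertia acts on it through a nontrivial finite group, so it is not semi-stable. The representations that arise from (1)--(4) alone were determined by Ozeki \cite{Oze}.
\end{example}

\end{document}
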